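\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{propA}[thmA]{Proposition}
\newtheorem{corA}[thmA]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Betti numbers in nilpotent-by-abelian pro-$p$ groups]
{A short proof that first Betti numbers are bounded in finitely presented nilpotent-by-abelian pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bridson and Kochloukova proved that if a finitely presented pro-$p$ group is nilpotent-by-abelian-by-finite, then the abelianizations of its open subgroups have bounded torsion-free rank. We give a short, self-contained proof, based on Maschke's theorem and a dimension count in a finite algebra.
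\end{abstract}

\maketitle

\section{Introduction}

In \cite{BK2} Bridson and Kochloukova studied the first Betti number
$$
b(M)=\dim_{\Q_p}\big(H_1(M,\Z_p)\otimes_{\Z_p}\Q_p\big)
$$
of the open subgroups $M$ of a pro-$p$ group $G$. They showed that it is bounded when $G$ is finitely presented and nilpotent-by-abelian-by-finite, having treated discrete groups in \cite{BK1}. The purpose of this note is to give a simpler proof.

Throughout, subgroups of pro-$p$ groups are closed, homomorphisms are continuous, and $d(G)$ is the least size of a topological generating set of $G$.

The proof in \cite{BK2} begins with results of Wilson \cite{W}, from which it extracts a uniform bound on $d(H)$ for the kernels $H$ of epimorphisms $G\to\Z_p$. It passes to a metabelian quotient by analysing a lower central series. The metabelian case is then settled by primary decomposition over a completed group algebra, together with a bound on the finite subgroups of ${\rm GL}_n(\Z_p)$. Kochloukova and Pinto \cite{KP1,KP2} have since bounded higher Betti numbers under further hypotheses.

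Of these ingredients we keep only the following inequality.

\begin{propA}[Wilson]\label{A}
If $G$ is a finitely presented soluble pro-$p$ group, then there is a constant $k$ such that $d(U)\le k[G:U]^{1/2}$ for all open $U\le G$.
\end{propA}

Wilson deduced this from his theorem that soluble pro-$p$ groups satisfy the Golod--Shafarevich inequality. We do not need that theorem. Since $k$ may depend on the derived length, it is enough to count commutators of one fixed length, and we do so in Section~\ref{s:A}.

The other half of the argument is the next result. We prove it by letting $G$ act on $\Hom(M,\Q_p)$, where $M$ is open and normal. A nilpotent normal subgroup acts unipotently and through a finite group, hence trivially. Each irreducible summand is therefore already visible in a subgroup with cyclic quotient.

\begin{thmA}\label{B}
Let $G$ be a finitely generated pro-$p$ group and $N$ a nilpotent normal subgroup with $G/N$ abelian. Let $\U$ be the set of open subgroups $U\supseteq N$ such that $G/U$ is cyclic and
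$$[G:U]\le 2\,b(U).$$
Suppose that $q$ is a power of $p$ with $[G:U]\le q$ for all $U\in\U$, and let $G_0$ be the preimage of $(G/N)^q$ in $G$. Then $b(M)\le b(G_0)<\infty$ for all open $M\le G$.
\end{thmA}

Both of the main results of \cite{BK2} follow in a few lines. The first is \cite[Theorem~C]{BK2}, except that we do not require the abelian quotient to be torsion-free.

\begin{corA}\label{C}
Let $G$ be a finitely generated nilpotent-by-abelian pro-$p$ group. If $d(H)$ is bounded over the normal subgroups $H$ with $G/H\cong\Z_p$, then $b(M)$ is bounded over the open subgroups $M$ of $G$.
\end{corA}

The second is \cite[Corollary~D]{BK2}, the theorem quoted in the abstract. It comes directly from Proposition~\ref{A} and Theorem~\ref{B}, without Corollary~\ref{C}.

\begin{corA}\label{D}
If $G$ is a finitely presented nilpotent-by-abelian-by-finite pro-$p$ group, then $b(M)$ is bounded over the open subgroups $M$ of $G$.
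\end{corA}

Several of the ideas used here come from earlier work. Bounding the orders of the roots of unity that can occur is the strategy of \cite[Lemmas 4.1 and 4.2]{BK2}. The comparison of the cyclotomic degree $\varphi(n)$ with $\sqrt n$ appears in the proof of \cite[Theorem~3.1]{BK1}, where the square root comes from Bieri--Strebel theory and a tensor square. Splitting the homology of a finite cover into representations of the deck group is a standard technique; see for example \cite{SA}. The estimate for the ideal of relations in Section~\ref{s:A} is a crude form of the method of Golod and Shafarevich \cite{GS}, and the use of such an estimate on open subgroups follows \cite{W}. Our contribution is to work with $\Hom(M,\Q_p)$ itself and to apply Proposition~\ref{A} to the kernels of its irreducible summands. This removes the metabelian reduction, the commutative algebra and, for Corollary~\ref{D}, the bound on $d(H)$.

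In Section~\ref{s:ex} we give two examples and explain why the same proof works for discrete groups.

\section{Preliminaries}

Everything in this section is standard. We write $[x,y]=x^{-1}y^{-1}xy$.

\subsection{Generators and relations}\label{ss:pres}

For a finitely generated pro-$p$ group $G$ we have $d(G)=\dim H^1(G,\F_p)$, and we put $r(G)=\dim H^2(G,\F_p)$. Every pro-$p$ presentation of $G$ has at least $r(G)$ relators. If $r(G)$ is finite, then $G\cong F/R$, where $F$ is free pro-$p$ of rank $d(G)$ and $R$ is the closed normal subgroup generated by $r(G)$ elements of the Frattini subgroup $\Phi(F)$. See \cite[I.4.2 and I.4.3]{S}.

If $U$ is open in $G$, then Shapiro's lemma gives $H^i(U,\F_p)\cong H^i(G,\F_p[G/U])$. The module $\F_p[G/U]$ has $[G:U]$ composition factors, all trivial, so the long exact sequence in cohomology gives
\begin{equation}\label{e:index}
d(U)\le [G:U]\,d(G),\qquad r(U)\le [G:U]\,r(G).
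\end{equation}
In particular, finite generation and finite presentability pass to open subgroups.

\subsection{Homomorphisms to $\Q_p$}

For a finitely generated pro-$p$ group $U$, the group $H_1(U,\Z_p)$ is the abelianization $U^{\rm ab}$. Hence
$$b(U)=\dim_{\Q_p}\Hom(U,\Q_p)\le d(U).$$
If $M$ is normal in $U$, then $U$ acts on $\Hom(M,\Q_p)$ by $(gf)(x)=f(g^{-1}xg)$, and $M$ acts trivially.

\begin{lemma}\label{l:transfer}
If $M$ is open in $U$, then $b(U)\le b(M)$. If $M$ is also normal, then the fixed space $\Hom(M,\Q_p)^U$ has dimension $b(U)$.
\end{lemma}

\begin{proof}
Restriction $\Hom(U,\Q_p)\to\Hom(M,\Q_p)$ is injective because $\Q_p$ is torsion-free. If $M$ is normal, its image is fixed by $U$. Conversely, the transfer $\tau\colon U\to M^{\rm ab}$ sends $x\in M$ to the class of $\prod_g g^{-1}xg$, with $g$ running over a transversal. So a fixed $f$ is the restriction of $[U:M]^{-1}f\circ\tau$.
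\end{proof}

\subsection{Representations of finite abelian $p$-groups}

Let $\varphi$ be Euler's function.

\begin{lemma}\label{l:cyclic}
If an abelian $p$-group $P$ of order $n$ has a faithful irreducible representation $V$ over $\Q_p$, then $P$ is cyclic and $\dim V=\varphi(n)\ge n/2$.
\end{lemma}

\begin{proof}
The image $K$ of $\Q_p[P]$ in $\End(V)$ is a commutative ring with a faithful simple module. So $K$ is a field and $V\cong K$. The finite subgroup $P$ of $K^\times$ is cyclic, and therefore $K$ is generated over $\Q_p$ by a primitive $n$-th root of unity. As $n$ is a power of $p$, the $n$-th cyclotomic polynomial is irreducible over $\Q_p$, by Eisenstein's criterion.
\end{proof}

\section{Proof of Proposition A}\label{s:A}

Let $U$ be any finitely presented pro-$p$ group that is soluble of derived length at most $\ell$, where $\ell\ge1$. Put $m=2^\ell$, $d=d(U)$ and $r=r(U)$. We shall prove that
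\begin{equation}\label{e:quad}
d^2\le m^{m+2}\max\{1,r\}.
\end{equation}
By \eqref{e:index}, this gives the proposition with $k^2=m^{m+2}\max\{1,r(G)\}$. We may assume that $d\ge m$, since otherwise \eqref{e:quad} is obvious.

Write $U=F/R$ as in Section~\ref{ss:pres}, with free generators $x_1,\dots,x_d$ and relators $\rho_1,\dots,\rho_r\in\Phi(F)$. Let $\Lambda$ be the free associative $\F_p$-algebra on $t_1,\dots,t_d$ modulo all monomials of degree greater than $m$, and let $I$ be the ideal generated by the $t_i$. Then $1+I$ is a finite $p$-group, so $x_i\mapsto 1+t_i$ defines a homomorphism $\mu\colon F\to 1+I$.

Let $J$ be the two-sided ideal generated by the elements $\mu(\rho_i)-1$. The induced map $F\to(\Lambda/J)^\times$ kills each $\rho_i$, so $\mu(R)\subseteq 1+J$. We estimate $\dim J$ in two ways.

\smallskip
\noindent\emph{The upper bound.}
The group $(1+I)/(1+I^2)$ is elementary abelian, so $\mu(\rho_i)-1\in I^2$. Thus $J$ is spanned by the products $u(\mu(\rho_i)-1)v$, where $u$ and $v$ are monomials with $\deg u+\deg v\le m-2$. There are at most $m^2$ choices for the two degrees, and for each of them at most $d^{m-2}$ pairs $(u,v)$. Hence
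$$\dim J\le r\,m^2d^{m-2}.$$

\smallskip
\noindent\emph{The lower bound.}
Define group words $w_i$ and non-commutative polynomials $P_i$, each in $2^i$ variables, by $w_0(y)=P_0(y)=y$ and
$$
w_{i+1}(\mathbf y,\mathbf z)=[w_i(\mathbf y),w_i(\mathbf z)],\qquad
P_{i+1}(\mathbf y,\mathbf z)=P_i(\mathbf y)P_i(\mathbf z)-P_i(\mathbf z)P_i(\mathbf y),
$$
where $\mathbf y$ and $\mathbf z$ are disjoint lists of $2^i$ variables. Each monomial of $P_i$ contains every variable exactly once, and the monomial that lists them in order has coefficient~$1$.

For $\alpha,\beta\in I^s$ with $s\ge1$ we have
$$
[1+\alpha,1+\beta]=1+(1+\alpha)^{-1}(1+\beta)^{-1}(\alpha\beta-\beta\alpha),
$$
which is congruent to $1+\alpha\beta-\beta\alpha$ modulo $I^{2s+1}$. By induction on $i$,
$$
\mu\big(w_i(x_{j_1},x_{j_2},\dots)\big)\equiv 1+P_i(t_{j_1},t_{j_2},\dots)\pmod{I^{2^i+1}}.
$$
For $i=\ell$ this is an equality, because $I^{m+1}=0$. All values of $w_\ell$ lie in $R$, because $U$ has derived length at most $\ell$. Therefore
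$$P_\ell(t_{j_1},\dots,t_{j_m})\in J\qquad\text{whenever } 1\le j_1<\dots<j_m\le d.$$
These elements are non-zero and no two of them share a monomial, so
$$\dim J\ge\binom dm\ge (d/m)^m.$$

The two bounds together give $d^2\le m^{m+2}r$, which proves \eqref{e:quad}.
\qed

\section{Proof of Theorem B}\label{s:B}

Since $G/N$ is finitely generated and abelian, $G_0$ is open, and so $b(G_0)$ is finite. Let $M$ be open in $G$. By Lemma~\ref{l:transfer}, passing to a smaller open subgroup cannot decrease $b(M)$. We may therefore assume that $M$ is normal in $G$ and contained in $G_0$. The group $G$ acts on $W=\Hom(M,\Q_p)$ through the finite group $G/M$.

We first show that $N$ acts trivially. Let $c$ be its nilpotency class, and let $g\in N$. For $f\in W$ and $x\in M$ we have $((g-1)f)(x)=f([x,g])$. Since $[x,g]\in N$, iteration gives
$$
\big((g-1)^{c+1}f\big)(x)=f\big([x,\underbrace{g,\dots,g}_{c+1}]\big)=f(1)=0,
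$$
where the commutator is left-normed. Thus $g$ acts as a unipotent operator of finite order. In characteristic zero such an operator is the identity.

By Maschke's theorem, $W$ is a direct sum of irreducible representations of $G$. Let $V$ be one of them, and let $U$ be the kernel of the action on $V$. Then $U\supseteq MN$, so $G/U$ is a finite abelian $p$-group. By Lemmas~\ref{l:cyclic} and~\ref{l:transfer}, it is cyclic and
\begin{equation}\label{e:key}
\tfrac12[G:U]\le\varphi([G:U])=\dim V\le\dim W^U=b(U).
\end{equation}
So $U\in\U$. Hence $[G:U]$ divides $q$, and $G_0\subseteq U$.

It follows that $G_0$ acts trivially on every summand of $W$. By Lemma~\ref{l:transfer} again, $b(M)=\dim W=\dim W^{G_0}=b(G_0)$.
\qed

\section{Proofs of Corollaries C and D}

In each case Theorem~\ref{B} reduces us to bounding $[G:U]$ for $U\in\U$.

\begin{proof}[Proof of Corollary~\ref{C}]
Let $N$ be a nilpotent normal subgroup with $G/N$ abelian, and let $D\ge0$ be a bound for the numbers $d(H)$. Let $T/N$ be the torsion subgroup of $G/N$, and let $e$ be its order. Take $U\in\U$, and note that $[UT:U]\le e$. If $UT=G$, then $[G:U]\le e$.

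Otherwise $G/UT$ is a non-trivial cyclic quotient of the free $\Z_p$-module $G/T$, so the map $G\to G/UT$ lifts to an epimorphism $G\to\Z_p$. Its kernel $H$ lies in $UT$ and $UT/H\cong\Z_p$, whence $d(UT)\le D+1$. By \eqref{e:index},
$$[G:U]\le 2\,b(U)\le 2\,d(U)\le 2e(D+1),$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Let $G_1$ be an open nilpotent-by-abelian subgroup of $G$. It is finitely presented, and $b(M)\le b(M\cap G_1)$ for all open $M\le G$. So we may assume that $G=G_1$. For $U\in\U$, Proposition~\ref{A} gives
$$[G:U]\le 2\,b(U)\le 2\,d(U)\le 2k[G:U]^{1/2}.$$
Hence $[G:U]\le4k^2$.
\end{proof}

The resulting bound is explicit. Let $G$ be finitely presented and nilpotent-by-abelian, let $m$ and $k$ be as in Section~\ref{s:A}, and take $q$ to be the largest power of $p$ not exceeding $4k^2$. Since $[G:G_0]\le q^{d(G)}$, every open $M\le G$ satisfies
\begin{equation}\label{e:explicit}
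b(M)\le d(G_0)\le d(G)\,\big(4m^{m+2}\max\{1,r(G)\}\big)^{d(G)}.
\end{equation}

\section{Examples}\label{s:ex}

\subsection{A wreath product}
Let $Q=\Z_p$ and $G=\Z_p[[Q]]\rtimes Q$, a $2$-generator metabelian pro-$p$ group. For each power $n$ of $p$, the subgroup $U=\Z_p[[Q]]\rtimes nQ$ has index $n$ and abelianization $\Z_p[Q/nQ]\oplus\Z_p$. So $b(U)=n+1$, and the hypothesis on $\U$ in Theorem~\ref{B} cannot be omitted. The theorem shows that this behaviour is typical. Whenever $b$ is unbounded on the open subgroups of a finitely generated nilpotent-by-abelian pro-$p$ group, it grows linearly in the index along a sequence of normal subgroups with cyclic quotient.

\subsection{Cyclotomic actions}
Let $\zeta$ be a root of unity of order $n=p^j>1$, and let $G=\Z_p[\zeta]\rtimes\Z_p$, with a generator acting as multiplication by $\zeta$. This group is metabelian and poly-procyclic, hence finitely presented, and $d(G)=2$. It has the open abelian subgroup $U=\Z_p[\zeta]\times n\Z_p$, with $b(U)=\varphi(n)+1$. So a bound such as \eqref{e:explicit} cannot depend on $p$, $d(G)$ and the derived length alone.

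\subsection{Discrete groups}
The same argument proves \cite[Theorem~A]{BK1}: in a finitely presented nilpotent-by-abelian-by-finite discrete group $\Gamma$, the numbers $\dim H_1(M,\Q)$ are bounded over the subgroups $M$ of finite index.

As before, we may assume that $\Gamma$ is nilpotent-by-abelian. Fix a presentation with $r\ge1$ relators. A subgroup $U$ of index $n$ has a presentation with $nr$ relators, and so does its pro-$p$ completion $\widehat U$, for any prime $p$. By \eqref{e:quad},
$$\dim H_1(U,\Q)\le d(\widehat U)\le k\sqrt n,$$
with $k$ independent of $U$. Now repeat Section~\ref{s:B} with $W=\Hom(M,\Q)$. Every cyclotomic polynomial is irreducible over $\Q$. So if the kernel of an irreducible summand has index $n$, then in place of \eqref{e:key} we obtain $\varphi(n)\le k\sqrt n$. Since $\varphi(n)/\sqrt n\to\infty$, only finitely many $n$ satisfy this inequality. If $q$ is chosen at the outset to be a common multiple of them, the rest of the proof is unchanged.

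\end{document}
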